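\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\lra}{\longrightarrow}

\title{Cyclic algebras over Henselian fields}
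\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brauer groups (16K50), Milnor $K$-theory (19D45), Valued fields (12J10)}

\begin{document}

\begin{abstract}
For an odd prime $p$ and a Henselian valued field $F$ which need not contain the $p$-th roots of unity, we study whether cyclic algebras of degree $p$ generate the $p$-torsion of the Brauer group. We prove that they do whenever $F(\mu_p)/F$ is ramified, for any value group and any residue field, with a uniform bound on the number of algebras required, and we extend this to higher Galois cohomology. In the remaining case, we express the obstruction in terms of the residue field. Finally, we prove the Brumer--Rosen conjecture at $p$ for all Henselian fields of residue characteristic $p$. We do not settle either problem for arbitrary fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an odd prime $p$ and a field $F$ of characteristic different from $p$, we consider the subgroup $\Cyc_p(F)\subset\Br(F)[p]$ generated by the cyclic algebras of degree $p$. If $F$ contains the group $\mu_p$ of $p$-th roots of unity, then $\Cyc_p(F)=\Br(F)[p]$ by the theorem of Merkurjev and Suslin \cite{MS}. Whether this equality holds for every field is a long-standing problem (\textit{cf.}\ \cite{ABGV}). Merkurjev \cite{Mer} proved it when $[F(\mu_p):F]\leq 3$ and Matzri \cite{Matzri} proved it for $p=5$.

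In this paper, we allow $p$ and $[F(\mu_p):F]$ to be arbitrary, and we assume instead that $F$ carries a Henselian valuation $v$. The value group $\Gamma_F$ may have any rank and the residue field $\kappa$ may be imperfect. Our results are partial: the problem remains open for general fields, and we isolate in Question \ref{question} the one case of residue characteristic $p$ that we cannot treat.

\subsection{Generation by cyclic algebras}

The first step is to translate the problem into Milnor $K$-theory. For $L=F(\mu_p)$, one has to rewrite certain symbols $\{x,y\}\in K_2(L)/p$ as sums of symbols with one entry in $F$ (\textit{cf.}\ Proposition \ref{translation}). The second step is to do this when $x$ is a principal unit. We use a single application of Hensel's lemma to factorise $x$ in a way that is adapted to $y$, and this yields an exact formula for $\{x,y\}$ with at most $[L:F]$ terms (\textit{cf.}\ Proposition \ref{principal}). If $L/F$ is ramified, these are the only symbols that contribute to $\Br(F)$, and we obtain the following result.

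\begin{thm}\label{thm_generation}
Let $F$ be a Henselian valued field of characteristic $0$ and residue characteristic $p$ such that $v(p)\notin(p-1)\Gamma_F$. Let $L=F(\mu_p)$ and $m=[L:F]$.
\begin{enumerate}
\item The group $\Br(F)[p]$ is generated by cyclic algebras of degree $p$. A class in $\Br(F)[p]$ which becomes a sum of $s$ symbols over $L$ is a sum of at most $m^2s$ classes of cyclic algebras of degree $p$ over $F$.
\item For $n\geq 1$, the group $H^n(F,\mu_p^{\otimes(n-1)})$ is generated by the classes $\psi\cup(a_2)\cup\dots\cup(a_n)$ with $\psi\in H^1(F,\Z/p)$ and $a_i\in F^\times$. A class which becomes a sum of $s$ symbols over $L$ is a sum of at most $m^{2n-2}s$ of these.
\end{enumerate}
\end{thm}

\noindent The hypothesis on $v(p)$ says that $L/F$ is ramified. It holds, for example, if $v(p)$ is the smallest positive element of $\Gamma_F$.

\subsection{Reduction to the residue field}

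For a field extension $E'/E$, let $C(E'/E)$ denote the quotient of $K_2(E')/p$ by the symbols with one entry in $E$. For a general Henselian field, the obstruction to generation by cyclic algebras is as follows.

\begin{thm}\label{thm_reduction}
Let $F$ be a Henselian valued field of characteristic different from $p$, and let $\kappa\subset\lambda$ be the residue fields of $F\subset F(\mu_p)$. Then
\[ \Br(F)[p]/\Cyc_p(F)\;\cong\; C(\lambda/\kappa)^{\omega},\]
where the right side is the eigenspace on which $\Gal(F(\mu_p)/F)$ acts by the cyclotomic character $\omega$. In particular, the following statements hold.
\begin{enumerate}
\item If $\operatorname{char}\kappa\neq p$, this group is isomorphic to $\Br(\kappa)[p]/\Cyc_p(\kappa)$.
\item If $\operatorname{char}\kappa=p$, this group vanishes unless $F(\mu_p)/F$ is unramified and $[\kappa:\kappa^p]\geq p^2$.
\end{enumerate}
\end{thm}

\subsection{Application to divisible subgroups of the Brauer group}

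For odd $p$, the conjecture of Brumer and Rosen \cite{BR} predicts that the $p$-primary part of the Brauer group of a field either vanishes or contains a copy of $\Q_p/\Z_p$. Merkurjev \cite{Mer} proved this when $[F(\mu_p):F]\leq3$. One does not need generation by cyclic algebras here, but only the existence of one non-split cyclic algebra. Consequently, we can prove the conjecture in residue characteristic $p$ with no hypothesis on the ramification.

\begin{thm}\label{thm_BR}
Let $F$ be a Henselian valued field of residue characteristic $p$. If $\Br(F)[p]\neq0$, then $\Br(F)$ contains a subgroup isomorphic to $\Q_p/\Z_p$.
\end{thm}

\noindent This also gives the conjecture for some fields that are not Henselian (\textit{cf.}\ Corollary \ref{cor_completion}).

\subsection{Connections to earlier work and a related open question}

The translation into eigenspaces of $K_2(L)/p$ is due to Merkurjev \cite{Mer} and was developed by Vishne \cite{Vishne}. The restriction $[L:F]\leq 3$ in \cite{Mer} comes from the argument of Bass and Tate \cite{BT}, which shows that $C(L/F)=0$ for extensions of degree at most $3$.

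For a discrete valuation, Kato \cite{Kato} and Bloch and Kato \cite{BK} described the graded pieces of the unit filtration on $K^M_n(L)/p$ by differential forms. In that case, the qualitative parts of Theorems \ref{thm_generation} and \ref{thm_reduction} can be deduced from their description by successive approximation. Our contribution is to replace the approximation by a closed formula. This is what allows arbitrary value groups, and it gives bounds that depend neither on the ramification index nor on $[\kappa:\kappa^p]$. The manipulation of symbols in this formula is the one underlying the additivity relation of Dennis and Stein \cite{DS}.

By Theorem \ref{thm_reduction}, what remains of the generation problem in residue characteristic $p$ is a question in characteristic $p$.

\begin{quest}\label{question}
Let $\lambda/\kappa$ be a cyclic extension of fields of characteristic $p$ and let $\omega:\Gal(\lambda/\kappa)\to\F_p^\times$ be a faithful character. Is $C(\lambda/\kappa)^\omega=0$?
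\end{quest}

\subsection{Structure of the paper}

In \S\ref{sec_K}, we recall the description of cyclic algebras in Milnor $K$-theory. In \S\ref{sec_Hensel}, we prove the formula for symbols involving a principal unit, and in \S\ref{sec_gen} we deduce Theorems \ref{thm_generation} and \ref{thm_reduction}. Finally, in \S\ref{sec_div}, we prove Theorem \ref{thm_BR}.

\medskip
\noindent\textbf{Notation.} Throughout, $p$ is an odd prime. For a field $E$, we write $k_n(E):=K^M_n(E)/p$. If $E$ is valued, we denote its valuation ring, maximal ideal and value group by $\cO_E$, $\fm_E$ and $\Gamma_E$, and we let $U^1_E:=1+\fm_E$. We refer to \cite{EP} for the ramification theory of Henselian fields.

\section{Cyclic algebras and Milnor $K$-theory}\label{sec_K}

In this section, $F$ is a field of characteristic different from $p$ and $L/F$ is a finite Abelian extension of degree $m$, whose Galois group $\Delta$ has exponent dividing $p-1$.

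\subsection{Eigenspaces}

The group $\widehat\Delta:=\Hom(\Delta,\F_p^\times)$ has order $m$. Every $\F_p[\Delta]$-module $M$ is the direct sum of its eigenspaces $M^\varphi=e_\varphi M$, where
\[ e_\varphi:=\frac1m\sum_{\sigma\in\Delta}\varphi(\sigma)^{-1}\sigma\in\F_p[\Delta]\qquad(\varphi\in\widehat\Delta).\]
The product in Milnor $K$-theory sends $k_i(L)^\varphi\otimes k_j(L)^{\varphi'}$ to $k_{i+j}(L)^{\varphi\varphi'}$. As $m$ is prime to $p$, the eigenspace of $k_1(L)$ for the trivial character is $k_1(F)$.

\begin{defn}
For a field extension $E'/E$, we let $N(E'/E)\subset k_2(E')$ be the subgroup generated by the symbols $\{x,a\}$ with $x\in E'^\times$ and $a\in E^\times$. Thus $C(E'/E)=k_2(E')/N(E'/E)$.
\end{defn}

\subsection{The norm residue isomorphism}

Suppose that $\mu_p\subset L$, let $\omega\in\widehat\Delta$ be the character giving the action on $\mu_p$, and fix a generator $\zeta$ of $\mu_p$. We use the norm residue theorem, which says that the Galois symbol $k_n(L)\to H^n(L,\mu_p^{\otimes n})$ is an isomorphism. This is due to Merkurjev and Suslin \cite{MS} for $n=2$, and to Rost and Voevodsky \cite{Voe} in general.

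\begin{prop}[\textit{cf.}\ \cite{Mer,Vishne}]\label{translation}
For $n\geq1$, there are isomorphisms
\[ \rho_n:H^n(F,\mu_p^{\otimes(n-1)})\overset{\simeq}{\lra} k_n(L)^\omega\]
such that $\rho_n(\psi\cup(a_2)\cup\dots\cup(a_n))=\rho_1(\psi)\cdot\{a_2,\dots,a_n\}$ for all $\psi\in H^1(F,\Z/p)$ and $a_i\in F^\times$. Moreover, $\rho_2$ identifies $\Cyc_p(F)$ with $N(L/F)^\omega$, and so
\[\Br(F)[p]/\Cyc_p(F)\cong C(L/F)^\omega.\]
\end{prop}

\begin{proof}
As $m$ is prime to $p$, restriction identifies $H^n(F,\mu_p^{\otimes(n-1)})$ with $H^n(L,\mu_p^{\otimes(n-1)})^\Delta$. Cup product with $\zeta$ maps the latter isomorphically onto $H^n(L,\mu_p^{\otimes n})^\omega\cong k_n(L)^\omega$. This defines $\rho_n$, and the product formula follows from the definition.

The classes of cyclic algebras of degree $p$ in $\Br(F)[p]=H^2(F,\mu_p)$ are the cup products $\psi\cup(a)$. Hence $\rho_2(\Cyc_p(F))$ is generated by the symbols $\{x,a\}$ with $x\in k_1(L)^\omega$ and $a\in F^\times$. Since $e_\omega\{z,a\}=\{e_\omega z,a\}$ for $z\in k_1(L)$ and $a\in F^\times$, this subgroup is $e_\omega N(L/F)$.
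\end{proof}

\section{Symbols over a Henselian field}\label{sec_Hensel}

We keep the notation of \S\ref{sec_K} and we assume that $F$ is Henselian. The valuation extends uniquely to $L$, and $\cO_L$ is the integral closure of $\cO_F$ in $L$. We let $\lambda$ be the residue field of $L$ and $I\subset\Delta$ be the inertia group.

\subsection{A factorisation of principal units}

Suppose that $\operatorname{char}\kappa=p$. By Hensel's lemma, each $\varphi\in\widehat\Delta$ lifts to a character $\tilde\varphi:\Delta\to\mu_{p-1}(\cO_F)$. For $s\in L$, we put
\[ s_\varphi:=\frac1m\sum_{\sigma\in\Delta}\tilde\varphi(\sigma)^{-1}\sigma(s).\]
Then $s=\sum_\varphi s_\varphi$ and $s_\varphi^{\,p-1}\in F$. As $m$ is a unit in $\cO_F$, the $\cO_F$-linear map $s\mapsto s_\varphi$ preserves every $\Delta$-stable $\cO_F$-submodule of $L$.

\begin{lemma}\label{factorisation}
Suppose that $\operatorname{char}\kappa=p$. For $u\in\fm_L$ and $y\in\cO_L$, there exists $s\in\cO_L$ such that
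\[ 1-uy=\prod_{\varphi\in\widehat\Delta}(1-us_\varphi).\]
\end{lemma}

\begin{proof}
The ring $\cO_L$ need not be finite over $\cO_F$, so we work in the $\cO_F$-subalgebra $S\subset\cO_L$ generated by the elements $u_\varphi$ and $y_\varphi$. It is $\Delta$-stable and contains $u$ and $y$. It is finitely generated and torsion-free as a module over the valuation ring $\cO_F$, and hence free. Since $\cO_L$ is local and integral over $S$, the ring $S$ is local with maximal ideal $S\cap\fm_L$.

Define $\Psi\in S[T_\varphi:\varphi\in\widehat\Delta]$ by expanding the product
\[ \prod_\varphi(1-uT_\varphi)=1-u\Big(\sum_\varphi T_\varphi+u\Psi(T)\Big),\]
and write $\Psi(s)$ for the value of $\Psi$ at $(s_\varphi)_\varphi$. It suffices to solve the equation
\begin{equation}\label{eq_Hensel}
s+u\Psi(s)=y
\end{equation}
in $S$. In a basis of $S$, this is a system of polynomial equations over $\cO_F$ with as many equations as unknowns.

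Let $\overline S:=S/\fm_FS$. This is a finite-dimensional local $\kappa$-algebra, whose maximal ideal $\fn$ is nilpotent and contains the image of $u$. The ideals $\fn^j$ are $\Delta$-stable, so they are preserved by the maps $s\mapsto s_\varphi$. Therefore, if $s\equiv s'$ modulo $\fn^j$, then $u\Psi(s)\equiv u\Psi(s')$ modulo $\fn^{j+1}$. By iterating the map $s\mapsto y-u\Psi(s)$, we obtain a solution $\bar s\in\overline S$ of \eqref{eq_Hensel}. The differential at $\bar s$ of the left side of \eqref{eq_Hensel} is the $\kappa$-linear endomorphism
\[ \delta\longmapsto\delta+u\sum_\varphi\frac{\partial\Psi}{\partial T_\varphi}(\bar s)\,\delta_\varphi\]
of $\overline S$. Its second term sends $\fn^j$ into $\fn^{j+1}$ for all $j\geq0$, so this endomorphism is invertible. As $\cO_F$ is Henselian, $\bar s$ lifts to a solution in $S$.
\end{proof}

\subsection{Symbols involving a principal unit}

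We now allow any residue characteristic.

\begin{prop}\label{principal}
For $x\in U^1_L$ and $y\in\cO_L^\times$, the symbol $\{x,y\}\in k_2(L)$ is a sum of at most $m$ symbols $\{x',a\}$ with $x'\in U_L^1$ and $a\in F^\times$.
\end{prop}

\begin{proof}
If $\operatorname{char}\kappa\neq p$, then $x$ is a $p$-th power and the symbol vanishes. We can thus assume that $\operatorname{char}\kappa=p$ and that $x\neq1$. Let $u:=(1-x)/y\in\fm_L$, so that $x=1-uy$, and choose $s$ as in Lemma \ref{factorisation}. The Steinberg relation gives $\{x,uy\}=0$, and also $\{1-us_\varphi,us_\varphi\}=0$ whenever $s_\varphi\neq0$. Hence
\begin{equation}\label{eq_formula}
\{x,y\}=-\{x,u\}=-\sum_{s_\varphi\neq0}\{1-us_\varphi,u\}=\sum_{s_\varphi\neq0}\{1-us_\varphi,s_\varphi\}.
\end{equation}
Finally, $s_\varphi$ has the same class in $k_1(L)$ as $s_\varphi^{\,1-p}$, which lies in $F^\times$.
\end{proof}

To apply this to eigenspaces, we need the following observation.

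\begin{lemma}\label{representatives}
Every class in $k_1(L)^\varphi$ is represented by an element of $F^\times$ if $\varphi=1$, by an element of $\cO_L^\times$ if $\varphi\neq1$, and by an element of $U^1_L$ if $\varphi|_I\neq1$.
\end{lemma}

\begin{proof}
The first case was noted in \S\ref{sec_K}. The quotient of $k_1(L)$ by the image of $\cO_L^\times$ is $\Gamma_L/p$, on which $\Delta$ acts trivially; this gives the second case. The quotient of the image of $\cO_L^\times$ by that of $U_L^1$ is a quotient of $k_1(\lambda)$, on which $I$ acts trivially; this gives the third.
\end{proof}

\begin{cor}\label{eigensymbols}
Let $x_i\in k_1(L)^{\varphi_i}$ for $1\leq i\leq n$, and suppose that $\varphi:=\varphi_1\cdots\varphi_n$ is non-trivial on $I$. Then $\{x_1,\dots,x_n\}$ is a sum of at most $m^{n-1}$ symbols $\{x,a_2,\dots,a_n\}$ with $x\in k_1(L)^\varphi$ and $a_i\in F^\times$.
\end{cor}

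\begin{proof}
Permuting the entries of a symbol only changes its sign, and a sign can be absorbed by inverting an entry. As some $\varphi_i$ is non-trivial on $I$, we can assume by Lemma \ref{representatives} that $x_1\in U^1_L$ and that each of the other entries lies in $F^\times$ or in $\cO_L^\times$. We apply Proposition \ref{principal} to the first entry together with each of the other entries that is not in $F^\times$, in turn. At each step, the first entry remains a principal unit and the number of terms is multiplied by at most $m$. This gives at most $m^{n-1}$ terms $\{x',a_2,\dots,a_n\}$ with $a_i\in F^\times$. We conclude by applying $e_\varphi$, which fixes the original symbol and replaces each $x'$ by $e_\varphi x'$.
\end{proof}

\subsection{Comparison with the residue field}\label{sec_residue}

The index $[\Gamma_L:\Gamma_F]$ divides $m$, so $\Gamma_F/p\cong\Gamma_L/p$. We choose an $\F_p$-linear section of $k_1(F)\to\Gamma_F/p$. This splits the exact sequence
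\[0\lra\cO_L^\times/p\lra k_1(L)\lra\Gamma_L/p\lra0\]
equivariantly for $\Delta$. By projecting to $\cO_L^\times/p$ and reducing modulo $\fm_L$, we obtain a $\Delta$-equivariant homomorphism $\mathrm{sp}:k_1(L)\to k_1(\lambda)$, which sends $k_1(F)$ into the image of $k_1(\kappa)$.

We claim that $\{\mathrm{sp}(z),\mathrm{sp}(1-z)\}=0$ for all $z\in L\setminus\{0,1\}$. If $z$ or $1-z$ lies in $\fm_L$, then the other is a principal unit and is killed by $\mathrm{sp}$. If both are units, the claim is the Steinberg relation in $\lambda$. If $v(z)<0$, then $\mathrm{sp}(1-z)=\mathrm{sp}(-z)=\mathrm{sp}(z)$, and $\{w,w\}=0$ in $k_2(\lambda)$ as $p$ is odd. Hence there is an induced $\Delta$-equivariant homomorphism
\[\mathrm{sp}:k_2(L)\lra k_2(\lambda).\]

\begin{prop}\label{comparison}
The map $\mathrm{sp}$ induces a $\Delta$-equivariant isomorphism $C(L/F)\cong C(\lambda/\kappa)$.
\end{prop}

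\begin{proof}
The map $\mathrm{sp}$ sends $N(L/F)$ into $N(\lambda/\kappa)$, so it descends to the quotients. In the other direction, for $\bar x,\bar y\in\lambda^\times$ with lifts $x,y\in\cO_L^\times$, the class of $\{x,y\}$ in $C(L/F)$ is independent of the lifts by Proposition \ref{principal}. This pairing is bimultiplicative and satisfies the Steinberg relation, and it vanishes when $\bar y\in\kappa^\times$. It therefore defines a homomorphism $\iota:C(\lambda/\kappa)\to C(L/F)$ with $\mathrm{sp}\circ\iota=\mathrm{id}$. Since $k_1(L)$ is generated by $F^\times$ and $\cO_L^\times$, the map $\iota$ is also surjective.
\end{proof}

\section{Generation by cyclic algebras}\label{sec_gen}

\subsection{The ramified case}

Let $F$ be Henselian of characteristic $0$ and residue characteristic $p$. Then $F$ contains the Henselisation of $\Q$ at $p$, and so $F(\mu_p)=F(\sqrt[p-1]{-p})$. This extension is tame. It is unramified if $v(p)\in(p-1)\Gamma_F$, since it is then generated by a $(p-1)$-th root of a unit. Otherwise it enlarges the value group, and its inertia group is non-trivial.

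\begin{proof}[Proof of Theorem \ref{thm_generation}]
The first statement is the case $n=2$ of the second. By the above, $I\neq1$, and as $\omega$ is faithful on $\Delta=\Gal(F(\mu_p)/F)$, it is non-trivial on $I$. Let $\alpha\in H^n(F,\mu_p^{\otimes(n-1)})$ and write $\rho_n(\alpha)\in k_n(L)$ as a sum of $s$ symbols. We have $\rho_n(\alpha)=e_\omega\rho_n(\alpha)$, and for each symbol
\[ e_\omega\{x_1,\dots,x_n\}=\sum_{\varphi_1\cdots\varphi_n=\omega}\{e_{\varphi_1}x_1,\dots,e_{\varphi_n}x_n\}.\]
This sum has $m^{n-1}$ terms, and Corollary \ref{eigensymbols} applies to each of them. Hence $\rho_n(\alpha)$ is a sum of at most $m^{2n-2}s$ symbols $\{x,a_2,\dots,a_n\}$ with $x\in k_1(L)^\omega$ and $a_i\in F^\times$. The result follows from Proposition \ref{translation}.
\end{proof}

For algebras with a solvable maximal subfield, the bound takes the following form.

\begin{cor}\label{cor_solvable}
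Let $F$ be as in Theorem \ref{thm_generation} and let $A$ be a central division algebra of degree $p$ over $F$. If $A$ has a maximal subfield whose Galois closure over $F$ is solvable, then $A$ is Brauer equivalent to a tensor product of at most $(p-1)^2$ cyclic algebras of degree $p$.
\end{cor}

\begin{proof}
Let $M$ be this subfield. By Galois' theorem on solvable groups of prime degree, its Galois closure has group $\Z/p\rtimes H$ with $H\subset\F_p^\times$. Let $L$ be the compositum of $F(\mu_p)$ and the fixed field of $\Z/p$. Then $L/F$ is Abelian of exponent dividing $p-1$ and of degree $m\leq(p-1)^2$. Its inertia group surjects onto that of $F(\mu_p)/F$, so $\omega|_I\neq1$.

The extension $ML/L$ is cyclic of degree $p$, say $ML=L(\sqrt[p]{x})$. As $ML/F$ is Galois, we have $x\in k_1(L)^\varphi$ for some $\varphi$. Since $ML$ splits $A$, there exists $y\in L^\times$ with $\rho_2([A])=\{x,y\}$. Applying $e_\omega$ gives $\rho_2([A])=\{x,e_{\omega\varphi^{-1}}y\}$, and we conclude by Corollary \ref{eigensymbols}.
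\end{proof}

\subsection{The general case}

We will use the injectivity part of the Bloch--Kato--Gabber theorem \cite[Theorem 2.1]{BK}: for a field $E$ of characteristic $p$, the map
\begin{equation}\label{eq_dlog}
\dlog:k_2(E)\lra\Omega^2_E,\qquad\{x,y\}\longmapsto\frac{dx}{x}\wedge\frac{dy}{y}
\end{equation}
is injective.

\begin{proof}[Proof of Theorem \ref{thm_reduction}]
Let $L=F(\mu_p)$. The isomorphism follows from Propositions \ref{translation} and \ref{comparison}. If $\operatorname{char}\kappa\neq p$, then $L/F$ is unramified with $\lambda=\kappa(\mu_p)$, and (1) follows from Proposition \ref{translation} applied to $\kappa$.

Suppose that $\operatorname{char}\kappa=p$. If $L/F$ is ramified, then $C(\lambda/\kappa)^\omega=0$, because $I$ acts trivially on $\lambda$ whereas $\omega|_I\neq1$. If $[\kappa:\kappa^p]\leq p$, then $\Omega^2_\lambda=\lambda\otimes_\kappa\Omega^2_\kappa=0$, and so $k_2(\lambda)=0$ by the injectivity of \eqref{eq_dlog}.
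\end{proof}

\section{Divisible subgroups of the Brauer group}\label{sec_div}

\subsection{A criterion over an arbitrary field}

The use of cyclic algebras and the cyclotomic tower to produce divisible subgroups goes back to \cite{BR,Mer}. We include a proof of the form of this argument that we need.

\begin{lemma}\label{criterion}
Let $F$ be a field of characteristic different from $p$. If $\Cyc_p(F)\neq0$, then $\Br(F)$ contains a copy of $\Q_p/\Z_p$.
\end{lemma}

\begin{proof}
It suffices to find a non-zero divisible $p$-primary subgroup of $\Br(F)$. For an algebraic extension $E/F$, we write $X(E):=H^1(E,\Q_p/\Z_p)$, and $(\psi,a)\in\Br(E)$ for the class of the cyclic algebra given by $\psi\in X(E)$ and $a\in E^\times$.

Let $F_\infty$ be the maximal pro-$p$ subextension of $F(\mu_{p^\infty})/F$; its Galois group is trivial or $\Z_p$. By Kummer theory, $X(F(\mu_{p^\infty}))$ is divisible. As $[F(\mu_{p^\infty}):F_\infty]$ is prime to $p$, the group $X(F_\infty)$ is a direct summand of it and is also divisible. If $F_\infty=F$, then the image of $X(F)\otimes F^\times$ in $\Br(F)$ is the required subgroup. Otherwise, we let $F_r\subset F_\infty$ be the subextension of degree $p^r$. The relative Brauer group $\Br(F_\infty/F)$ is a quotient of $H^1(\Gal(F_\infty/F),\Q_p/\Z_p)\otimes F^\times$, which is divisible, so we can assume that $\Br(F_\infty/F)=0$.

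The Tate cohomology of the $p$-group $\Gal(F_r/F)$ with values in $F_r^\times$ then vanishes in degree $2$, and it vanishes in degree $1$ by Hilbert's Theorem 90. By \cite[Chapter IX, Theorem 8]{Serre}, the module $F_r^\times$ is cohomologically trivial. In particular, the norm $F_{r'}^\times\to F_r^\times$ is surjective for all $r'\geq r$.

Let $B\subset\Br(F)$ be the subgroup generated by the classes $\cores_{F_r/F}(\psi,a)$, for $r\geq0$, $\psi\in X(F_r)$ and $a\in F_r^\times$. It contains $\Cyc_p(F)$, so it is non-zero. Given such a generator, the divisibility of $X(F_\infty)$ provides $r'\geq r$ and $\psi'\in X(F_{r'})$ such that $\psi$ restricts to $p\psi'$. If $a'\in F_{r'}^\times$ has norm $a$, then the projection formula gives
\[\cores_{F_r/F}(\psi,a)=p\,\cores_{F_{r'}/F}(\psi',a').\]
Thus $B$ is divisible.
\end{proof}

\subsection{Existence of a non-split cyclic algebra}

In the case that is left open by Theorem \ref{thm_reduction}, we can write down a non-split cyclic algebra explicitly.

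\begin{prop}\label{existence}
Let $F$ be a Henselian valued field of characteristic $0$ and residue characteristic $p$. If $\Br(F)[p]\neq0$, then $\Cyc_p(F)\neq0$.
\end{prop}

\begin{proof}
By Theorem \ref{thm_reduction}, we can assume that $L=F(\mu_p)$ is unramified over $F$ and that there are $b,c\in\kappa$ with $dc\wedge db\neq0$. As $\lambda/\kappa$ is separable, this form is also non-zero in $\Omega^2_\lambda$. We have $\Delta=\Gal(\lambda/\kappa)$, and $\omega$ maps $\Delta$ isomorphically onto $\mu_m\subset\F_p^\times$. By Hilbert's Theorem 90, there exists $\theta\in\lambda^\times$ with $\sigma(\theta)=\omega(\sigma)\theta$ for all $\sigma\in\Delta$.

Let $t:=\theta^pc$. Then $\sigma(t)=\omega(\sigma)t$ and $dt=\theta^pdc\neq0$; in particular, $t^m\neq1$. We compute
\[\dlog\big(e_\omega(1-t)\big)=\frac1m\sum_{\xi\in\mu_m}\xi^{-1}\,\frac{-\xi\,dt}{1-\xi t}=-\frac{\theta^p\,dc}{1-t^m}.\]
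Therefore, the symbol $\{e_\omega(1-t),b\}$ has non-zero image under \eqref{eq_dlog}. If $z\in\cO_L^\times$ and $a\in\cO_F^\times$ are lifts of $1-t$ and $b$, then $\mathrm{sp}$ sends $\{e_\omega z,a\}\in N(L/F)^\omega$ to this symbol. Hence $N(L/F)^\omega\neq0$, and so $\Cyc_p(F)\neq0$ by Proposition \ref{translation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_BR}]
If $\operatorname{char}F=p$, then $\Br(F)$ is $p$-divisible by a classical theorem of Albert and Witt (\textit{cf.}\ \cite[Chapter 9]{GS}). If $\operatorname{char}F=0$, the result follows from Proposition \ref{existence} and Lemma \ref{criterion}.
\end{proof}

\begin{cor}\label{cor_completion}
Let $F$ be a field of characteristic $0$ with a real-valued valuation of residue characteristic $p$, and let $\widehat F$ be its completion. If $\Br(\widehat F)[p]\neq0$, then $\Br(F)$ contains a copy of $\Q_p/\Z_p$.
\end{cor}

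\begin{proof}
By Proposition \ref{existence}, there is a non-zero class $\psi\cup(a)\in\Br(\widehat F)[p]$. Let $L=F(\mu_p)$. The $p$-th powers form open subgroups of $\widehat F^\times$ and of $(L\otimes_F\widehat F)^\times$, so the maps $k_1(F)\to k_1(\widehat F)$ and $k_1(L)\to(L\otimes_F\widehat F)^\times/p$ are surjective. On $\omega$-eigenspaces, the second map is the restriction $H^1(F,\Z/p)\to H^1(\widehat F,\Z/p)$. Hence both $\psi$ and $a$ lift to $F$. It follows that $\Cyc_p(F)\neq0$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{thebibliography}{ABGV11}

\bibitem[ABGV11]{ABGV} A.~Auel, E.~Brussel, S.~Garibaldi and U.~Vishne, Open problems on central simple algebras, \emph{Transform. Groups} \textbf{16} (2011), 219--264.

\bibitem[BT73]{BT} H.~Bass and J.~Tate, The Milnor ring of a global field, in \emph{Algebraic $K$-theory II}, Lecture Notes in Math. \textbf{342}, Springer, 1973, 349--446.

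\bibitem[BK86]{BK} S.~Bloch and K.~Kato, $p$-adic \'etale cohomology, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{63} (1986), 107--152.

\bibitem[BR68]{BR} A.~Brumer and M.~Rosen, On the size of the Brauer group, \emph{Proc. Amer. Math. Soc.} \textbf{19} (1968), 707--711.

\bibitem[DS75]{DS} R.~K.~Dennis and M.~R.~Stein, $K_2$ of discrete valuation rings, \emph{Adv. Math.} \textbf{18} (1975), 182--238.

\bibitem[EP05]{EP} A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem[GS06]{GS} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[Kat82]{Kato} K.~Kato, Galois cohomology of complete discrete valuation fields, in \emph{Algebraic $K$-theory, Part II}, Lecture Notes in Math. \textbf{967}, Springer, 1982, 215--238.

\bibitem[Mat08]{Matzri} E.~Matzri, All dihedral division algebras of degree five are cyclic, \emph{Proc. Amer. Math. Soc.} \textbf{136} (2008), 1925--1931.

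\bibitem[Mer83]{Mer} A.~S.~Merkurjev, Brauer groups of fields, \emph{Comm. Algebra} \textbf{11} (1983), 2611--2624.

\bibitem[MS82]{MS} A.~S.~Merkurjev and A.~A.~Suslin, $K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{46} (1982), 1011--1046.

\bibitem[Ser79]{Serre} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Math. \textbf{67}, Springer, 1979.

\bibitem[Vis04]{Vishne} U.~Vishne, Galois cohomology of fields without roots of unity, \emph{J. Algebra} \textbf{279} (2004), 451--492.

\bibitem[Voe11]{Voe} V.~Voevodsky, On motivic cohomology with $\mathbb{Z}/l$-coefficients, \emph{Ann. of Math.} \textbf{174} (2011), 401--438.

\end{thebibliography}

\end{document}
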